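\documentclass[12pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\I{{\mathcal I}}
\def\K{{\mathcal K}}
\def\supp{{\rm supp}\,}

\title[Mixed norm Littlewood-Paley estimates]
{Mixed norm Littlewood-Paley estimates via summation by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the estimate
$$
\|f\|_{L^P(L^Q)}\lesssim\|Sf\|_{L^P(L^Q)},\qquad 0<P,Q<\infty,
$$
of Benea and Muscalu, in which $S$ is a multi-parameter Littlewood-Paley square
function. An elementary pointwise inequality, modeled on a martingale argument
of Garsia, reduces it through H\"older's inequality to classical estimates in
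which all the exponents are larger than one.
\end{abstract}
\maketitle

\section{Introduction}

We begin with the definitions. A sequence $(\psi_k)_{k\in\Z}$ of Schwartz
functions on $\R^m$ will be called a Littlewood-Paley sequence of order $D$ if
$\sum_k\widehat{\psi_k}(\xi)=1$ for $\xi\neq0$ and\footnote{We write
$A\lesssim B$ for $A\le CB$, where $C$ may depend on the dimensions, the
exponents and the Littlewood-Paley sequences, but not on the functions being
estimated or on the scales.}
\begin{equation}\label{LP}
0\notin\supp\widehat{\psi_k},\qquad
|\partial^\alpha\widehat{\psi_k}(\xi)|\lesssim
2^{-k|\alpha|}\big(1+2^{-k}|\xi|\big)^{-Dm}
\end{equation}
for $|\alpha|\le L$, with $L$ a sufficiently large integer; $L\ge 3Dm$ will do.
The usual sequences, for which $\widehat{\psi_k}$ is supported in an annulus
$|\xi|\sim2^k$, have this decay for every $D$.

Split $\R^d=\R^{d_1}\times\dots\times\R^{d_N}$ and take one such sequence
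$(\psi^j_k)_k$ on each factor. The associated $N$-parameter square function is
$$
Sf:=\Big(\sum_{k\in\Z^N}
\big|f*(\psi^1_{k_1}\otimes\dots\otimes\psi^N_{k_N})\big|^2\Big)^{1/2}.
$$
Let also $\Omega=\Omega_1\times\dots\times\Omega_n$ be a product of
$\sigma$-finite measure spaces, and let $P=(p_1,\dots,p_d)$ and
$Q=(q_1,\dots,q_n)$. For functions on $\R^d\times\Omega$, the mixed quasi-norm
$\|\cdot\|_{L^P(L^Q)}$ is obtained by taking the Lebesgue quasi-norms with
exponents $q_n,\dots,q_1,p_d,\dots,p_1$, in this order, in the corresponding
variables. Inequalities between tuples are meant componentwise. All that we
require of an $L^Q$-valued Schwartz function $f(x,\omega)$ is that it be jointly
measurable and that $f(\cdot,\omega)$ be a Schwartz function for almost every
$\omega$. Operators always act in the variable $x$.

When $1<P,Q<\infty$, the theory of vector-valued singular integrals shows that
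$f$ and $Sf$ have comparable norms in $L^P(L^Q)$. Benea and Muscalu
\cite[Theorem 1.1]{BM} discovered that one of the two inequalities survives for
all positive exponents. Our purpose is to give a simple proof of their theorem.

\begin{theorem}\label{main}
Let $0<P,Q<\infty$. Every $L^Q$-valued Schwartz function $f$ on $\R^d$ satisfies
\begin{equation}\label{mainest}
\|f\|_{L^P(L^Q)}\lesssim\|Sf\|_{L^P(L^Q)}.
\end{equation}
Here $S$ may be built from sequences with spectra in dyadic annuli or, more
generally, from any Littlewood-Paley sequences of order $D>1/\min(1,P,Q)$.
\end{theorem}

The last sentence needs a comment. The definition in \cite{BM} is written with
$D=100$, while the proof (see Section 3.1 there) takes the spectra to lie in
dyadic annuli. One has to assume this, or else to read $100$ as a number that is
large in terms of the exponents: we will see that with $D=100$ and no further
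assumption, \eqref{mainest} can fail already in $L^p(\R)$ when $p<1/101$.
Theorem \ref{main} covers both readings, for all $P$ and $Q$.

In the scalar setting, \eqref{mainest} goes back to Gundy and Stein \cite{GS}
when $p_1=\dots=p_d$, and to \cite{HTW} and \cite{HLYY} when $N=1$. The general
theorem has two proofs in \cite{BM}. The first uses the helicoidal method: a
discretization, two stopping times, the John-Nirenberg inequality and a special
interpolation theorem. The second starts from the theory of weighted Hardy
spaces \cite{DHLW}, and applies $A_\infty$ extrapolation \cite{CMP} together
with a mixed norm variant of it. Another route to the scalar one-parameter
inequality passes through singular integrals on Hilbert space valued Hardy
spaces, as in \cite{He} and \cite{Sato}. See also \cite{ADR} for analytic Hardy
spaces over quasi-Banach lattices on the circle.

None of these tools is needed below, and neither is the scalar case of
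\eqref{mainest}. We divide the $k$th Littlewood-Paley piece of $f$ by a power of
the square function formed with the scales up to $k$. The quotients belong to a
mixed norm space with exponents larger than one, and since the divisors increase
with $k$, a summation by parts puts them back. For martingales this device is
due to Garsia \cite{Garsia}, and it was developed by Chao and Long \cite{CL}.
The factorization of tent spaces by Cohn and Verbitsky \cite{CV} is a Euclidean
relative. Unlike martingale differences, convolutions do not commute with the
divisors. What we add is the observation that, if the divisors are formed with
Peetre's maximal functions, then the commutators are bounded pointwise by a
telescoping sum.

In Section \ref{sec:one} we reduce the theorem to the case $N=1$. In Section
\ref{sec:pointwise} we state the pointwise inequality and deduce this case from
it and from two classical propositions. The pointwise inequality is proved in
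Section \ref{sec:proof}. For completeness, the two propositions are proved in
Section \ref{sec:classical}, so that the only substantial results quoted are the
Hardy-Littlewood maximal theorem and the Calder\'on-Zygmund theorem for Banach
space valued functions. Section \ref{sec:decay}, which is not part of the proof,
contains the example mentioned above.

\section{Reduction to the one-parameter case}\label{sec:one}

This step is the same as in \cite[Section 2]{BM}. Suppose that Theorem
\ref{main} is known for $N=1$. Write $x=(x_1,\dots,x_N)$ with
$x_j\in\R^{d_j}$, let $f_{k_1,\dots,k_j}$ be the convolution of $f$ with
$\psi^1_{k_1}\otimes\dots\otimes\psi^j_{k_j}$ in the variables $x_1,\dots,x_j$,
and set
$$
F_0:=|f|,\qquad
F_j:=\Big(\sum_{k_1,\dots,k_j}|f_{k_1,\dots,k_j}|^2\Big)^{1/2}.
$$
Freeze $x_1,\dots,x_{j-1}$ and view $f_{k_1,\dots,k_{j-1}}$ as a vector-valued
Schwartz function of $x_j$. Its inner variables are $x_{j+1},\dots,x_N$, then
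$\omega$, and last $(k_1,\dots,k_{j-1})$ with exponent $2$. Applying the case
$N=1$, and then taking the quasi-norms in the frozen variables, we get
$\|F_{j-1}\|_{L^P(L^Q)}\lesssim\|F_j\|_{L^P(L^Q)}$. Since $F_N=Sf$, these $N$
inequalities give \eqref{mainest}.

\section{Reduction to a pointwise inequality}\label{sec:pointwise}

From now on $N=1$ and we work on $\R^m$. Fix numbers $\theta$ and $a$ with
\begin{equation}\label{param}
1/D<\theta<\min(1,P,Q),\qquad m/\theta<a<Dm.
\end{equation}
In particular $a>1$. Given bounded continuous functions $f_k$, their Peetre
maximal functions are
$$
f_k^*(x):=\sup_{y\in\R^m}\frac{|f_k(y)|}{(1+2^k|x-y|)^a}.
$$
Given also kernels $\varphi_k$ and a finite interval $\I\subset\Z$, we write,
for $g=(g_k)_{k\in\I}$,
$$
T_*g:=\max_{l\in\I}\Big|\sum_{k\in\I,\ k\ge l}\varphi_k*g_k\Big|.
$$
The following inequality is the heart of the proof. It involves no
cancellation and no assumption on the spectra.

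\begin{theorem}\label{pointwise}
Suppose that $\int|\varphi_k(z)|(1+2^k|z|)^{2a}\,dz\le A$ for every $k\in\I$.
For bounded continuous functions $(f_k)_{k\in\I}$ define, with $0/0=0$,
$$
G_k:=\Big(\sum_{j\in\I,\ j\le k}(f_j^*)^2\Big)^{1/2},\qquad
G:=\max_{k\in\I}G_k,\qquad g_k:=\frac{f_k}{G_k^{1-\theta}}.
$$
Then, at every point of $\R^m$,
\begin{equation}\label{pt1}
\Big(\sum_{k\in\I}|g_k|^2\Big)^{1/2}\le\theta^{-1/2}\,G^\theta
\end{equation}
and
\begin{equation}\label{pt2}
\Big|\sum_{k\in\I}\varphi_k*f_k\Big|\le G^{1-\theta}\,T_*g+4A\,G.
\end{equation}
\end{theorem}

We use it together with two classical facts. The first consists of Calder\'on's
reproducing formula and Peetre's inequality \cite{Peetre}. As usual, $M$ is the
Hardy-Littlewood maximal operator.

\begin{proposition}\label{calderon}
Let $(\psi_k)_k$ be a Littlewood-Paley sequence of order $D$. There are a
positive integer $c$ and Schwartz functions $\varphi_k$ with
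\begin{equation}\label{phi}
\begin{gathered}
\supp\widehat{\varphi_k}\subseteq\{2^{k-c}\le|\xi|\le2^{k+c}\},\\
|\varphi_k(x)|+2^{-k}|\nabla\varphi_k(x)|\lesssim2^{km}(1+2^k|x|)^{-L},
\end{gathered}
\end{equation}
such that the following holds. If $f$ is a Schwartz function and
$f_k:=f*\psi_k$, then $f=\sum_k\varphi_k*f_k$ with uniform convergence, and
\begin{equation}\label{peetre}
\big\|(f_k^*(x))_k\big\|_{\ell^2}^\theta\lesssim
\big\|\big(M(|f_k|^\theta)(x)\big)_k\big\|_{\ell^{2/\theta}},\qquad x\in\R^m.
\end{equation}
\end{proposition}

The second concerns exponents larger than one. It consists of the
Fefferman-Stein inequality (\cite{FS}, and \cite{Bagby} for mixed norms) and the
dual Littlewood-Paley inequality in maximal form.

\begin{proposition}\label{banach}
Let $Y$ be a mixed norm space on $\R^m\times\Omega$ all of whose exponents lie
in $(1,\infty)$, and let the $\varphi_k$ satisfy \eqref{phi}. Then, uniformly in
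$\I$,
$$
\|Mh\|_Y\lesssim\|h\|_Y\qquad\text{and}\qquad
\|T_*g\|_Y\lesssim\Big\|\Big(\sum_{k\in\I}|g_k|^2\Big)^{1/2}\Big\|_Y.
$$
\end{proposition}

Let us see how these statements give Theorem \ref{main}. Put
$$
X:=L^P(L^Q),\qquad Y:=L^{P/\theta}(L^{Q/\theta}).
$$
The exponents of $Y$ are larger than one, and
$\||h|^\theta\|_Y=\|h\|_X^\theta$. We may assume that $\|Sf\|_X<\infty$. Take
$\varphi_k$ from Proposition \ref{calderon}. Since $L>2a+m$, Theorem
\ref{pointwise} applies with $A\lesssim1$, and we use it for
$f_k=f(\cdot,\omega)*\psi_k$, separately for each $\omega$. All the resulting
functions are jointly measurable, because the supremum defining $f_k^*$ may be
taken over rational points.

By \eqref{peetre} and the maximal inequality in the mixed norm space
$Y(\ell^{2/\theta})$,
$$
\|G\|_X^\theta=\|G^\theta\|_Y\lesssim
\big\|(|f_k|^\theta)_k\big\|_{Y(\ell^{2/\theta})}=\|Sf\|_X^\theta .
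$$
By Proposition \ref{banach} and \eqref{pt1} we have
$\|T_*g\|_Y\lesssim\|G\|_X^\theta$. Hence \eqref{pt2} and H\"older's inequality,
applied in each variable, give
$$
\Big\|\sum_{k\in\I}\varphi_k*f_k\Big\|_X
\lesssim\|G\|_X^{1-\theta}\,\|T_*g\|_Y+\|G\|_X
\lesssim\|G\|_X\lesssim\|Sf\|_X .
$$
As $\I$ increases to $\Z$ the sum on the left tends to $f$, and
\eqref{mainest} follows from Fatou's lemma.

\section{Proof of Theorem \ref{pointwise}}\label{sec:proof}

All sums in this section run over indices in $\I$. Since
$1+2^k|x-z|\le(1+2^k|x-y|)(1+2^k|y-z|)$, we have
\begin{equation}\label{slow}
f_k^*(y)\le(1+2^k|x-y|)^af_k^*(x)\qquad\text{for all }x,y\in\R^m.
\end{equation}
The function $f_k^*$ is everywhere positive unless $f_k\equiv0$. After
discarding the initial $f_k$ that vanish identically, we may therefore assume
that $G_k>0$ everywhere for $k\in\I$. We set $G_k:=0$ for $k<\min\I$.

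Because $|f_k|^2\le G_k^2-G_{k-1}^2$ and $t^{\theta-1}$ is decreasing,
$$
\sum_k|g_k|^2\le\sum_k(G_k^2-G_{k-1}^2)\,(G_k^2)^{\theta-1}
\le\int_0^{G^2}t^{\theta-1}\,dt=\frac{G^{2\theta}}{\theta},
$$
which is \eqref{pt1}. To prove \eqref{pt2}, define $E_k$ by
$$
\varphi_k*f_k=G_k^{1-\theta}\,(\varphi_k*g_k)+E_k .
$$
Since $G_k$ increases with $k$, summation by parts gives
$$
\Big|\sum_kG_k^{1-\theta}\,(\varphi_k*g_k)\Big|
=\Big|\sum_l\big(G_l^{1-\theta}-G_{l-1}^{1-\theta}\big)
\sum_{k\ge l}\varphi_k*g_k\Big|\le G^{1-\theta}\,T_*g .
$$

It remains to show that $\sum_k|E_k|\le4AG$. Using $|f_k|\le G_k$, and
$|1-t^{1-\theta}|\le|1-t|$ for $t>0$, we find
\begin{equation}\label{error}
\begin{aligned}
|E_k(x)|&=\Big|\int\varphi_k(x-y)f_k(y)
\Big(1-\frac{G_k(x)^{1-\theta}}{G_k(y)^{1-\theta}}\Big)dy\Big|\\
&\le\int|\varphi_k(x-y)|\,|G_k(y)-G_k(x)|\,dy .
\end{aligned}
\end{equation}
Let $j\le k$ and $w:=(1+2^j|x-y|)^{2a}$. By \eqref{slow}, the number
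$f_j^*(y)^2$ lies between $w^{-1}f_j^*(x)^2$ and $wf_j^*(x)^2$. Therefore
$$
|f_j^*(y)^2-f_j^*(x)^2|\le(w-1)f_j^*(x)^2
\le2^{j-k}(1+2^k|x-y|)^{2a}f_j^*(x)^2,
$$
where the last step holds because $t\mapsto(1+t)^{2a}-1$ is convex and vanishes
at $0$. Moreover,
$$
f_j^*(x)^2=G_j(x)^2-G_{j-1}(x)^2\le2G_k(x)\big(G_j(x)-G_{j-1}(x)\big).
$$
Summing over $j\le k$, we obtain
\begin{align*}
|G_k(y)-G_k(x)|&\le\frac{|G_k(y)^2-G_k(x)^2|}{G_k(x)}\\
&\le2\,(1+2^k|x-y|)^{2a}\sum_{j\le k}2^{j-k}\big(G_j(x)-G_{j-1}(x)\big).
\end{align*}
We insert this in \eqref{error} and sum over $k$:
$$
\sum_k|E_k|\le2A\sum_j(G_j-G_{j-1})\sum_{k\ge j}2^{j-k}\le4A\,G .
$$
This proves Theorem \ref{pointwise}. \qed

\begin{observation}
If convolution with $\varphi_k$ is replaced by the $k$th martingale difference
operator and $G_k$ is predictable, then $E_k=0$, and the first half of the proof
is Garsia's argument. In the second half, \eqref{slow} plays the role of
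predictability.
\end{observation}

\section{Proof of the two classical propositions}\label{sec:classical}

The arguments in this section are standard.

\subsection{Proof of Proposition \ref{calderon}}

Since $\widehat{\psi_k}$ vanishes near the origin, \eqref{LP} and Taylor's
formula give
\begin{equation}\label{taylor}
|\partial^\alpha\widehat{\psi_k}(\xi)|\lesssim2^{-kL}|\xi|^{L-|\alpha|},
\qquad|\alpha|\le L.
\end{equation}
Let $0\le\chi\le1$ be a smooth function supported in $2^{-c}\le|\xi|\le2^c$ and
equal to $1$ on $2^{1-c}\le|\xi|\le2^{c-1}$. Define
$$
\Theta(\xi):=\sum_k\chi(2^{-k}\xi)\widehat{\psi_k}(\xi),\qquad
\widehat{\varphi_k}(\xi):=\frac{\chi(2^{-k}\xi)}{\Theta(\xi)}.
$$
By \eqref{LP} and \eqref{taylor} we have $|1-\Theta|\lesssim2^{-cDm}$ away from
the origin, and we fix $c$ so that $|1-\Theta|\le1/2$ there. The sum defining
$\Theta$ has boundedly many nonzero terms at each point, so
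$|\partial^\alpha\widehat{\varphi_k}|\lesssim2^{-k|\alpha|}$ for
$|\alpha|\le L$. This gives \eqref{phi}. Also
$\sum_k\widehat{\varphi_k}\widehat{\psi_k}=1$ away from the origin, and
\begin{equation}\label{finite}
\sum_k\|f_k\|_\infty\le\int\sum_k|\widehat{\psi_k}|\,|\widehat f|
\lesssim\|\widehat f\|_1<\infty .
\end{equation}
It follows that $f=\sum_k\varphi_k*f_k$, uniformly.

For \eqref{peetre} we use the argument of Str\"omberg and Torchinsky \cite{ST}.
Let $\mu:=\min(j,k)$. By \eqref{LP} when $j\ge k$ and by \eqref{taylor} when
$j<k$,
$$
|\partial^\alpha(\widehat{\psi_k}\widehat{\varphi_j})|
\lesssim2^{-|j-k|Dm}\,2^{-\mu|\alpha|},\qquad|\alpha|\le L.
$$
The support of this function has measure $\lesssim2^{jm}$, and so
$$
|\psi_k*\varphi_j(z)|\lesssim2^{-|j-k|Dm}\,2^{jm}(1+2^\mu|z|)^{-a}.
$$
Now $f_k=\sum_j(\psi_k*\varphi_j)*f_j$, and
$(1+2^k|x-y|)(1+2^\mu|y-z|)\ge2^{-|j-k|}(1+2^j|x-z|)$. Hence
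\begin{align*}
f_k^*(x)&\lesssim\sum_j2^{-|j-k|(Dm-a)}
\int\frac{2^{jm}|f_j(z)|}{(1+2^j|x-z|)^a}\,dz\\
&\le\sum_j2^{-|j-k|(Dm-a)}f_j^*(x)^{1-\theta}
\int\frac{2^{jm}|f_j(z)|^\theta}{(1+2^j|x-z|)^{a\theta}}\,dz .
\end{align*}
The last integral is $\lesssim M(|f_j|^\theta)(x)$, because $a\theta>m$. Since
$Dm>a$, the inequalities of Young and H\"older for sequences yield
$$
\big\|(f_k^*(x))_k\big\|_{\ell^2}\lesssim
\big\|(f_k^*(x))_k\big\|_{\ell^2}^{1-\theta}\,
\big\|\big(M(|f_k|^\theta)(x)\big)_k\big\|_{\ell^{2/\theta}}.
$$
The left side is finite by \eqref{finite}, and \eqref{peetre} follows. \qed

\subsection{Proof of Proposition \ref{banach}}

We use the theorem of Benedek, Calder\'on and Panzone \cite{BCP} (see also
\cite[Chapter V]{GR}) in the following form.

\smallskip
\emph{Let $B_1,B_2$ be Banach spaces and let
$\K:\R^i\to\mathcal L(B_1,B_2)$ be an integrable $C^1$ kernel with
$\|\nabla\K(x)\|\le C_0|x|^{-i-1}$. If convolution with $\K$ maps
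$L^r(\R^i;B_1)$ into $L^r(\R^i;B_2)$ with norm at most $C_0$ for one
$r\in(1,\infty)$, then it maps $L^p(\R^i;B_1)$ into $L^p(\R^i;B_2)$ for every
$p\in(1,\infty)$, with norm at most $C(i,p,r)\,C_0$.}
\smallskip

Suppose that $B_1,B_2$ are finite dimensional and that $\K$ is a Schwartz kernel
on $\R^m$ which satisfies these hypotheses with $r=2$. Then convolution with
$\K$ maps $Y(B_1)$ into $Y(B_2)$ with norm $\lesssim C_0$. Indeed, denote here
the exponents of $Y$ by $p_1,\dots,p_m,q_1,\dots,q_n$. The theorem gives the
bound for $p=q_n$. By Fubini, the bound for this $p$ persists when $B_1,B_2$ are
replaced by $L^{q_n}(B_1),L^{q_n}(B_2)$, and the theorem extends it again to
every $p$. We repeat this with $q_{n-1},\dots,q_1$, and then with
$p_m,\dots,p_2$, moving one variable at a time into the Banach spaces. When the
last $m-i$ Euclidean variables $x''$ have been moved, the operator is a
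convolution in $x'\in\R^i$. By Minkowski's inequality, the gradient of its
kernel has norm at most
$$
\int_{\R^{m-i}}C_0\,|(x',x'')|^{-m-1}\,dx''\lesssim C_0\,|x'|^{-i-1},
$$
so the theorem applies at each step. At the end we take $p=p_1$.

For $M$, take $B_1=\C$, $B_2=\ell^\infty(\I)$ and $\K=(\rho_k)_{k\in\I}$, where
$\rho_k(x)=2^{km}e^{-|2^kx|^2}$. The gradient bound is clear, and the $L^2$ bound
is the Hardy-Littlewood theorem. Since $Mh\lesssim\sup_k\rho_k*|h|$, it suffices
to let $\I$ increase to $\Z$.

For $T_*$, take $B_1=\ell^2(\I)$, $B_2=\ell^\infty(\I)$ and
$\K(x)v=\big(\sum_{k\ge l}\varphi_k(x)v_k\big)_{l\in\I}$. By \eqref{phi},
$\|\nabla\K(x)\|\le\sum_k|\nabla\varphi_k(x)|\lesssim|x|^{-m-1}$. To check the
$L^2$ bound, fix a Schwartz function $\eta$ with
\begin{equation}\label{eta}
\widehat\eta(\xi)=1\ \text{ for }|\xi|\le1,\qquad
\widehat\eta(\xi)=0\ \text{ for }|\xi|\ge2,\qquad
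\eta_l:=2^{lm}\eta(2^l\cdot),
\end{equation}
and put $h_k:=\varphi_k*g_k$ and $h:=\sum_{k\in\I}h_k$. The function
$h_k-\eta_l*h_k$ equals $0$ for $k<l-c$ and $h_k$ for $k>l+c$. Thus
$\sum_{k\ge l}h_k$ and $h-\eta_l*h$ differ only in the terms with $|k-l|\le c$,
and consequently $T_*g\lesssim Mh+\max_kMh_k$. The maximal theorem and
Plancherel's theorem now give
$$
\|T_*g\|_2^2\lesssim\|h\|_2^2+\sum_k\|h_k\|_2^2\lesssim\sum_k\|g_k\|_2^2 .
$$
This proves Proposition \ref{banach}, and the proof of Theorem \ref{main} is
complete. \qed

\section{The role of the decay exponent}\label{sec:decay}

We finally show that, without a support condition, no fixed value of $D$ can
serve all exponents. We do not claim that the threshold for $D$ in Theorem
\ref{main} is the exact one.

\begin{proposition}
Let $D$ be a positive integer and let $0<p<1/(D+1)$. There is an $L^1$-bounded
Littlewood-Paley sequence on $\R$, satisfying \eqref{LP} for every $\alpha$, for
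which the inequality $\|f\|_p\lesssim\|Sf\|_p$ fails on Schwartz functions.
\end{proposition}

\begin{proof}
Let $\tau$ be a smooth periodic function equal to $\xi^D$ on $[-1,1]$, let
$\sigma(\xi):=\xi^{-D}\tau(\xi)$, and let $\eta_k$ be as in \eqref{eta}. Given
integers $1\le K<J$, put $t_k:=\min(k/K,1)$ and
$$
\widehat{\phi_k}:=(1-t_k)\,\widehat{\eta_k}
+t_k\,\sigma(2^{-k}\cdot)\,\widehat{\eta_{J+1}}\qquad\text{for }1\le k\le J.
$$
For all other $k$ put $\phi_k:=\eta_k$. Each $\widehat{\phi_k}$ is smooth,
compactly supported and equal to $1$ on $[-2^k,2^k]$, and it obeys the bounds in
\eqref{LP} with constants independent of $K$ and $J$. These bounds also give
$\|\phi_k\|_1\lesssim1$, by Cauchy-Schwarz and Plancherel. Hence
$\psi_k:=\phi_k-\phi_{k-1}$ is an $L^1$-bounded Littlewood-Paley sequence of
order $D$.

Fix a nonzero $u\in C_c^\infty(-1,1)$, let
$\beta(\xi):=\sum_{l\in\Z}u(\xi-2^{K+2}l)$, and define
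$$
f:=F-h,\qquad\widehat F(\xi):=\xi^Du(\xi),\qquad
\widehat h(\xi):=\xi^D\beta(\xi)\,\widehat{\eta_J}(\xi).
$$
The spectrum of $f$ lies in $2^{K+1}\le|\xi|\le2^{J+1}$. Thus $f*\phi_k=0$ for
$k\le0$ and $f*\phi_k=f$ for $k>J$. For $1\le k\le J$ we have
$(1-t_k)f*\eta_k=0$, so that
$$
f*\phi_k=t_k(F-h_k),\qquad\text{where}\quad
\widehat{h_k}(\xi):=2^{kD}\tau(2^{-k}\xi)\,\beta(\xi)\,\widehat{\eta_J}(\xi).
$$
With $H:=|h|+\sum_{k=1}^J|h_k|$, it follows that
$$
Sf\le K^{-1/2}|F|+2H,\qquad|f|\ge|F|-H.
$$
Expanding $\tau$ and $\beta$ in Fourier series exhibits $h_k$ and $h$ as
combinations of translates of $2^{kD}\eta_J$ and of the derivative
$\eta_J^{(D)}$, respectively. The $\ell^p$ quasi-norms of the coefficients are
bounded independently of $k$ and $J$. As $\|\cdot\|_p^p$ is subadditive,
$$
\|H\|_p^p\le C_K\,2^{J((D+1)p-1)},
$$
which tends to $0$ as $J\to\infty$. For a large $J=J(K)$ we therefore have
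$\|Sf\|_p\le2K^{-1/2}\|f\|_p$ and $f\ne0$.

To obtain one sequence for all $K$, dilate the $K$th example so that it modifies
$\eta_k$ only for $b_K<k\le b_K+J(K)$, where $b_1=0$ and $b_{K+1}=b_K+J(K)+2$,
and make all these modifications simultaneously. On the spectrum of the $K$th
dilated function $f$ we still have $\widehat{\phi_k}=0$ for $k\le b_K$ and
$\widehat{\phi_k}=1$ for $k>b_K+J(K)$. Its square function is thus unchanged,
and letting $K\to\infty$ finishes the proof.
\end{proof}

\end{document}
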